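# A Davis–Kahan inequality for principal component scores, and a short proof of the Guo–Qiao theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo and Qiao proved non-asymptotic bounds for functional principal component analysis of high-dimensional Gaussian time series. Their main results culminate in a normalized bound for the autocovariances of estimated scores. We show that this bound is a deterministic consequence of an operator-norm bound on the sample autocovariances. The reason is that the error of an empirical eigenvector approximately satisfies the same eigenvalue equation. The proof needs no perturbation series, and it removes the restriction on the number of components. Together with one Gaussian calculation, it gives self-contained proofs of all five theorems of their paper.

## 1. Introduction

### Setting

Let $\mathcal H=L^2(\mathcal U)$. Let $X_t=(X_{t1},\dots,X_{tp})$ be a centered stationary Gaussian sequence in $\mathcal H^p$, observed for $1\le t\le n$. Write $(x\otimes y)f=\langle y,f\rangle x$. The symbol $\|\cdot\|$ denotes Hilbert space and operator norms, and $\|\cdot\|_{\mathcal S}$ denotes the Hilbert–Schmidt or Frobenius norm.

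For $h\ge0$ and $1\le N\le n-h$, put
$$
\Sigma^{(h)}=\mathbb E\,X_t\otimes X_{t+h},\qquad
\hat\Sigma^{(h,N)}=\frac1N\sum_{t=1}^N X_t\otimes X_{t+h}.
$$
Subscripts $jk$ denote blocks, and we omit $N$ when $N=n-h$. Let $v(\Phi)=\langle\Phi,\Sigma^{(0)}\Phi\rangle$.

Let $(\lambda_{jl},\phi_{jl})_{l\ge1}$ and $(\hat\lambda_{jl},\hat\phi_{jl})_{l\ge1}$ be the orthonormal eigenpairs of $\Sigma^{(0)}_{jj}$ and $\hat\Sigma^{(0)}_{jj}$, in decreasing order. Signs are chosen so that $\langle\hat\phi_{jl},\phi_{jl}\rangle\ge0$. The true and estimated scores are $\xi_{tjl}=\langle X_{tj},\phi_{jl}\rangle$ and $\hat\xi_{tjl}=\langle X_{tj},\hat\phi_{jl}\rangle$. Their autocovariances are
$$
\sigma^{(h)}_{jklm}=\mathbb E\,\xi_{tjl}\,\xi_{t+h,km},\qquad
\hat\sigma^{(h,N)}_{jklm}=\frac1N\sum_{t=1}^N\hat\xi_{tjl}\,\hat\xi_{t+h,km}.
$$

The following assumptions come from Conditions 1–3 of Guo and Qiao [GQ].

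- **(A1)** $\lambda_0=\max_j\operatorname{tr}\Sigma^{(0)}_{jj}$ is bounded.
- **(A2)** There is a spectral density, so that $\Sigma^{(h)}=\int_{-\pi}^{\pi}f_\theta e^{ih\theta}d\theta$. The stability measures $\mathcal M_r=2\pi\operatorname{ess\,sup}\langle\Phi,f_\theta\Phi\rangle/v(\Phi)$ are finite. The supremum is over $\theta$ and over $\Phi$ with $v(\Phi)>0$ and at most $r$ nonzero components.
- **(A3)** $\lambda_{jl}-\lambda_{j,l+1}\ge g_l:=c_0l^{-\alpha-1}$ for all $j,l$, where $c_0>0$ and $\alpha>1$.

Integrating over $\theta$ gives $\mathcal M_1\ge1$. Under (A3), $\lambda_{jl}$ is at distance at least $g_l$ from the rest of the spectrum, and
$$
\lambda_{jl}\ge g_l,\qquad \lambda_{jl}\ge\sum_{i\ge l}g_i\ge c_0l^{-\alpha}/\alpha. \tag{1}
$$
Constants hidden in $\lesssim$ depend only on the fixed constants in the hypotheses. They never depend on $n$, $p$, $\mathcal M_1$ or a truncation level.

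### Known results

Put $\psi(\eta)=\min(\eta,\eta^2)$. The section "Main results" of [GQ] proves a chain of four theorems.

**Theorems 1 and 2 of [GQ].** Assume (A1) and (A2), and let $\Phi_1,\Phi_2$ have at most $r$ nonzero components. For a universal $c>0$ and every $\eta>0$, each of the events
$$
|\langle\Phi_1,(\hat\Sigma^{(0)}-\Sigma^{(0)})\Phi_2\rangle|>\mathcal M_r\{v(\Phi_1)+v(\Phi_2)\}\eta,
\qquad
\|\hat\Sigma^{(0)}_{jk}-\Sigma^{(0)}_{jk}\|_{\mathcal S}>2\mathcal M_1\lambda_0\eta
$$
has probability at most $4e^{-cn\psi(\eta)}$. If $\Phi_1=\Phi_2$, the first threshold and the prefactor may both be halved. The remaining assertions follow by a union bound over $j,k$.

**Theorems 3 and 4 of [GQ].** Assume (A1)–(A3), fix $h$, and suppose that
$$
n\gtrsim M^{4\alpha+2}\mathcal M_1^2\log(pM). \tag{2}
$$
Put $\epsilon=\mathcal M_1\sqrt{\log(pM)/n}$. With probability at least $1-c_1(pM)^{-c_2}$, for all $j,k\le p$ and $l,m\le M$,
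$$
|\hat\lambda_{jl}/\lambda_{jl}-1|\lesssim\epsilon, \tag{3}
$$
$$
\|\hat\phi_{jl}-\phi_{jl}\|\lesssim l^{\alpha+1}\epsilon, \tag{4}
$$
$$
|\hat\sigma^{(h)}_{jklm}-\sigma^{(h)}_{jklm}|\lesssim(l\vee m)^{\alpha+1}\sqrt{\lambda_{jl}\lambda_{km}}\;\epsilon. \tag{5}
$$

Theorem 5 of [GQ] concerns sparse functional autoregressions. We recall it in Section 5.

The difficult point is the factor $\sqrt{\lambda_{jl}\lambda_{km}}$ in (5). To obtain it, [GQ] splits the error into four terms. One of these needs a separate concentration lemma for linear functionals of $\hat\phi_{jl}-\phi_{jl}$. That lemma uses the Hall–Horowitz expansion [HH], a second four-term split and an eigenvalue separation event. Condition (2) then absorbs the remainders. Theorem 2 is derived from the Hanson–Wright inequality by polarization and a passage from tails to moments and back.

Later work extends the setting or sharpens the eigenpair bounds. Fang, Guo and Qiao [FGQ] treat sub-Gaussian linear processes, again starting from normalized Hanson–Wright bounds. Chang, Chen, Qiao and Yao [CCQY] treat an autocovariance-based basis. Jirak and Wahl [JW] and Wahl [W] obtain sharper eigenpair bounds from relative perturbation expansions, which require a suitably weighted perturbation to be small. We do not improve those bounds. I know of no earlier proof of (5) shorter than that of [GQ].

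### What is new

The main new step is inequality (7) below. It gives the following theorem by Cauchy–Schwarz.

**Theorem A (deterministic).** *Assume (A3). Suppose that*
$$
\hat\Sigma^{(0)}_{jj}-\Sigma^{(0)}_{jj},\qquad
\hat\Sigma^{(0)}_{kk}-\Sigma^{(0)}_{kk},\qquad
\hat\Sigma^{(h,N)}_{jk}-\Sigma^{(h)}_{jk}
$$
*have operator norm at most $\delta$. Then, for all $l,m\ge1$,*
$$
|\hat\sigma^{(h,N)}_{jklm}-\sigma^{(h)}_{jklm}|\le\frac{11\,n}{c_0N}\,(l\vee m)^{\alpha+1}\sqrt{\lambda_{jl}\lambda_{km}}\;\delta .
$$

No smallness condition is imposed on $\delta$. This has three consequences.

1. Bound (5) holds for all $l,m$ simultaneously, with $\log p$ in place of $\log(pM)$, as soon as $p\ge2$ and $n\gtrsim\log p$. Condition (2) is not needed for it.
2. Condition (2) is also not needed for consistency of the autoregression estimator.
3. Any operator-norm bound on sample autocovariances gives a normalized score bound, whatever the tails or the dependence of the data.

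We also replace the proofs of Theorems 1 and 2 by a single calculation with explicit constants. Sections 2–4 contain the complete proof of Theorems 1–4, and Section 5 treats Theorem 5. The only perturbation result we quote is Weyl's inequality: the $l$-th largest eigenvalues of positive compact operators $T$ and $\hat T$ differ by at most $\|\hat T-T\|$.

## 2. The deterministic argument

**Lemma.** *Let $T$ and $\hat T=T+E$ be positive compact operators with $\|E\|\le\delta$. Let $(\lambda,\phi)$ and $(\hat\lambda,\hat\phi)$ be their $l$-th eigenpairs, with unit eigenvectors and $\langle\phi,\hat\phi\rangle\ge0$. Suppose that $\lambda$ is simple and at distance at least $g$ from the rest of the spectrum of $T$, where $0<g\le\lambda$. Then $d=\hat\phi-\phi$ satisfies*
$$
\|d\|\le3\delta/g, \tag{6}
$$
$$
\langle d,\hat Td\rangle^{1/2}\le4\sqrt\lambda\,\delta/g, \tag{7}
$$
$$
|\hat\lambda-\lambda-\langle\phi,E\phi\rangle|\le6\delta^2/g. \tag{8}
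$$

*Proof.* Weyl's inequality gives $|\hat\lambda-\lambda|\le\delta$. The eigenvalue equations give
$$
(T-\lambda)d=(\hat\lambda-\lambda)\hat\phi-E\hat\phi,\qquad
(\hat T-\lambda)d=(\hat\lambda-\lambda)\hat\phi-E\phi. \tag{9}
$$
Both right sides have norm at most $2\delta$.

Put $c=\langle\phi,\hat\phi\rangle=1-\|d\|^2/2\in[0,1]$. The component of $d$ orthogonal to $\phi$ has norm $\sqrt{1-c^2}\ge\|d\|/\sqrt2$. The first identity therefore gives $g\|d\|/\sqrt2\le2\delta$, which proves (6).

Pair the second identity with $d$, and use (6) and $g\le\lambda$:
$$
\langle d,\hat Td\rangle\le\lambda\|d\|^2+2\delta\|d\|\le\frac{9\lambda\delta^2}{g^2}+\frac{6\delta^2}{g}\le\frac{15\lambda\delta^2}{g^2}.
$$
This proves (7).

Pairing the first identity with $\phi$ gives $(\hat\lambda-\lambda)c=\langle\hat\phi,E\phi\rangle$. Equivalently,
$$
\hat\lambda-\lambda-\langle\phi,E\phi\rangle=\tfrac12(\hat\lambda-\lambda)\|d\|^2+\langle d,E\phi\rangle .
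$$
The right side is at most $2\delta\|d\|$ in absolute value, which proves (8). ∎

Bounds (6) and (8) are classical ([DK], [B, Lemma 4.3], [HH]) and are also used in [GQ]. Measuring an eigenvector error in the energy norm, as in (7), is familiar from finite element analysis [SF].

When $\hat T$ is a sample covariance, the left side of (7) is exactly the root mean square error of the estimated scores. The obvious estimate $\|\hat T\|^{1/2}\|d\|$ would lose the factor $\sqrt\lambda$.

**Proof of Theorem A.** Put $\rho=\delta/g_{l\vee m}$. By (1), $\delta\le\rho\min(\lambda_{jl},\lambda_{km})$. Define vectors in $\mathbb R^N$ by
$$
x_t=\frac{\xi_{tjl}}{\sqrt{n\lambda_{jl}}},\qquad
\hat x_t=\frac{\hat\xi_{tjl}}{\sqrt{n\lambda_{jl}}},\qquad
y_t=\frac{\xi_{t+h,km}}{\sqrt{n\lambda_{km}}},\qquad
\hat y_t=\frac{\hat\xi_{t+h,km}}{\sqrt{n\lambda_{km}}}.
$$
Extending a sum of squares to all $n$ observations can only increase it. Hence (7) gives
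$$
\|\hat x-x\|\le4\rho,\qquad\|\hat y-y\|\le4\rho .
$$
Likewise, all four vectors have squared norm at most $1+\rho$. Indeed, $\hat\lambda_{jl}$ and $\langle\phi_{jl},\hat\Sigma^{(0)}_{jj}\phi_{jl}\rangle$ are at most $\lambda_{jl}+\delta$, and the same holds for $(k,m)$. By Cauchy–Schwarz,
$$
|\hat x\cdot\hat y-x\cdot y|\le\min\{8\rho\sqrt{1+\rho},\;2(1+\rho)\}\le10\rho .
$$
The last step uses the first entry for $\rho\le1/4$ and the second otherwise. Finally,
$$
\frac{\hat\sigma^{(h,N)}_{jklm}-\sigma^{(h)}_{jklm}}{\sqrt{\lambda_{jl}\lambda_{km}}}
=\frac nN(\hat x\cdot\hat y-x\cdot y)
+\frac{\langle\phi_{jl},(\hat\Sigma^{(h,N)}_{jk}-\Sigma^{(h)}_{jk})\phi_{km}\rangle}{\sqrt{\lambda_{jl}\lambda_{km}}},
$$
and the last term is at most $\rho$ in absolute value. ∎

## 3. The Gaussian calculation

**Theorem B.** *Assume (A1) and (A2). Let $\eta>0$, and let $\Phi_1,\Phi_2$ have at most $r$ nonzero components. Each of the inequalities*
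$$
|\langle\Phi_1,(\hat\Sigma^{(h,N)}-\Sigma^{(h)})\Phi_2\rangle|\le\mathcal M_r\sqrt{v(\Phi_1)v(\Phi_2)}\;\eta, \tag{10}
$$
$$
\|\hat\Sigma^{(h,N)}_{jk}-\Sigma^{(h)}_{jk}\|_{\mathcal S}\le\mathcal M_1\lambda_0\,\eta \tag{11}
$$
*fails with probability at most $2e^{-N\psi(\eta)/8}$.*

The case $h=0$, $N=n$ contains Theorems 1 and 2 of [GQ]. The case of fixed $h>0$ gives their Proposition 1.

The spectral step below is that of Basu and Michailidis [BM] and [GQ]. The chi-square estimate is standard [LM]. The use of $\cosh$ for Hilbert space norms is familiar from Pinelis [P].

*Proof.* We may assume that the variances and traces involved are positive, since otherwise the left sides vanish almost surely. Define $x,y\in\mathbb R^N$ by
$$
x_t=\frac{\langle\Phi_1,X_t\rangle}{\sqrt{\mathcal M_rv(\Phi_1)}},\qquad
y_t=\frac{\langle\Phi_2,X_{t+h}\rangle}{\sqrt{\mathcal M_rv(\Phi_2)}},
$$
and put $Q=x\cdot y-\mathbb E\,x\cdot y$. Then (10) says that $|Q|\le N\eta$. By (A2), for $w\in\mathbb R^N$,
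$$
\operatorname{Var}(w\cdot x)\le\frac1{2\pi}\int_{-\pi}^{\pi}\Big|\sum_tw_te^{it\theta}\Big|^2d\theta=\|w\|^2,
$$
and the same holds for $y$. We may therefore write $(x,y)=(Uz,Vz)$ in law, where $z$ is standard Gaussian in $\mathbb R^{2N}$ and $\|U\|,\|V\|\le1$.

The eigenvalues $\nu_i$ of the symmetric part of $U^{\top}V$ satisfy $|\nu_i|\le1$ and $\sum_i\nu_i^2\le\|U^{\top}V\|_{\mathcal S}^2\le N$. By rotation invariance, $Q$ has the law of $\sum_i\nu_i(z_i^2-1)$. For $|u|\le1/4$,
$$
\log\mathbb E\,e^{u(z_1^2-1)}=-u-\tfrac12\log(1-2u)\le\frac{u^2}{1-2|u|}\le2u^2 .
$$
Consequently
$$
\mathbb E\cosh(uQ)\le e^{2Nu^2}\qquad(0\le u\le1/4). \tag{12}
$$
Markov's inequality with $u=\min(\eta,1)/4$ gives
$$
\mathbb P(|Q|>N\eta)\le2e^{2Nu^2-Nu\eta}\le2e^{-N\psi(\eta)/8}.
$$

For (11), let $Q_{lm}$ be the variable $Q$ with $r=1$, where $\Phi_1$ is $\phi_{jl}$ placed in component $j$ and $\Phi_2$ is $\phi_{km}$ placed in component $k$. We need only positive eigenvalues, since $X_{tj}$ lies almost surely in the closed span of the corresponding eigenfunctions. Put $b=\operatorname{tr}\Sigma^{(0)}_{jj}\operatorname{tr}\Sigma^{(0)}_{kk}\le\lambda_0^2$. Parseval's identity gives
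$$
W^2:=\frac{N^2\|\hat\Sigma^{(h,N)}_{jk}-\Sigma^{(h)}_{jk}\|_{\mathcal S}^2}{\mathcal M_1^2\,b}
=\sum_{l,m}\frac{\lambda_{jl}\lambda_{km}}{b}\,Q_{lm}^2 .
$$
The weights sum to one. The function $a\mapsto\cosh(u\sqrt a)$ is convex on $[0,\infty)$, because its power series has nonnegative coefficients. By Jensen's inequality, $W$ also satisfies (12), and hence the same tail bound. ∎

## 4. Theorems 3 and 4 of Guo and Qiao

**Corollary C.** *Assume (A1)–(A3), and fix $h\ge0$ and $K,\omega>0$. Let $n>h$, let $R\ge p\vee2$ satisfy $\log R\le Kn$, and put $\epsilon=\mathcal M_1\sqrt{\log R/n}$. With probability at least $1-R^{-\omega}$, bounds (4) and (5) hold for all $j,k\le p$ and all $l,m\ge1$, and*
$$
|\hat\lambda_{jl}/\lambda_{jl}-1|\lesssim\epsilon+l^{2\alpha+1}\epsilon^2\qquad(j\le p,\ l\le R/p). \tag{13}
$$

*Proof.* Use Theorem B with $\eta=\kappa\sqrt{\log R/n}$. Apply (11) to all blocks at lags $0$ and $h$. Apply (10) at lag $0$ with $\Phi_1=\Phi_2$ equal to $\phi_{jl}$ in component $j$, for $j\le p$ and $l\le R/p$.

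These are at most $3R^2$ inequalities. In each of them $N\ge n/(h+1)$, so
$$
N\psi(\eta)\ge\frac{\min(\kappa^2,\kappa K^{-1/2})}{h+1}\,\log R .
$$
For a large enough $\kappa=\kappa(h,K,\omega)$, they all hold with probability at least $1-R^{-\omega}$.

On this event take $\delta=\kappa\lambda_0\epsilon$. Then (6) gives (4), and Theorem A gives (5). By (8) and (10),
$$
|\hat\lambda_{jl}-\lambda_{jl}|\le\kappa\epsilon\lambda_{jl}+6\delta^2/g_l .
$$
Together with (1), this gives (13). ∎

Now take $R=pM$; the claim of [GQ] is vacuous if $pM=1$. Condition (2), with any fixed implied constant, gives $\log R\lesssim n$ and $M^{2\alpha+1}\epsilon\lesssim1$. Thus (13) implies (3), and Theorems 3 and 4 of [GQ] follow in full. Taking $R=p\vee2$ gives the stronger form of (5) announced in the introduction.

## 5. The autoregression theorem

### The estimator

As in Theorem 5 of [GQ], suppose that
$$
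X_{t+1,j}=\sum_kA_{jk}X_{tk}+e_{t+1,j},
$$
where $e_{t+1}$ is centered and independent of $X_t$. Let $J_j=\{k:A_{jk}\ne0\}$, $s_j=|J_j|$ and $s=\max_js_j$. Write $\|A\|_\infty=\max_j\sum_k\|A_{jk}\|_{\mathcal S}$.

- **(A4)** $A_{jk}=\sum_{l,m}a_{jklm}\,\phi_{jl}\otimes\phi_{km}$, where $|a_{jklm}|\le\mu_{jk}(l+m)^{-\beta-1/2}$, $\beta>\alpha/2+1$ and $\sum_{k\in J_j}\mu_{jk}\lesssim s_j$.

This is Condition 4 of [GQ]. We have made explicit the uniformity of the $\mu_{jk}$ that their proof uses.

Fix a truncation level $q$, and put
$$
\epsilon=\mathcal M_1\sqrt{\log(pq)/n},\qquad\lambda_*=c_0q^{-\alpha}/\alpha .
$$
Let $F_j,\hat F_j:\mathbb R^q\to\mathcal H$ be the isometries given by the first $q$ true and estimated eigenfunctions. Stack the vectors $\xi_{tj}=F_j^*X_{tj}$ into $\xi_t\in\mathbb R^{pq}$, and define $\hat\xi_{tj}$ and $\hat\xi_t$ likewise.

Let $D=\operatorname{diag}(\lambda_{kl}^{1/2})_{k\le p,\,l\le q}$. Let $\hat D$ be positive semidefinite and block diagonal, with either
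$$
\hat D_k^2=\hat F_k^*\hat\Sigma^{(0,n-1)}_{kk}\hat F_k
\qquad\text{or}\qquad
\hat D_k^2=\hat F_k^*\hat\Sigma^{(0,n)}_{kk}\hat F_k=\operatorname{diag}(\hat\lambda_{kl})_{l\le q}.
$$
The definition in [GQ] is the first, while their proof uses the second. We allow both. When $\hat D$ is invertible, set
$$
\hat\Gamma=\frac1{n-1}\sum_{t<n}\hat D^{-1}\hat\xi_t\hat\xi_t^{\top}\hat D^{-1},\qquad
\hat Y_j=\frac1{n-1}\sum_{t<n}\hat D^{-1}\hat\xi_t\hat\xi_{t+1,j}^{\top}.
$$
With either choice, the diagonal blocks of $\hat\Gamma$ have norm at most $n/(n-1)\le2$.

For $B\in\mathbb R^{pq\times q}$ with $q\times q$ blocks, let $[B]_1$ and $[B]_\infty$ be the sum and the maximum of the Frobenius norms of the blocks. Let $\hat B_j$ be any minimizer of
$$
\tfrac12\langle B,\hat\Gamma B\rangle-\langle\hat Y_j,B\rangle+\gamma_j[B]_1,
$$
where $\gamma_j>0$ and the inner product is the Frobenius one. The estimator is defined by $\hat\Psi_j=\hat D^{-1}\hat B_j$ and $\hat A_{jk}=\hat F_j\hat\Psi_{jk}^{\top}\hat F_k^*$.

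The population counterparts are $\Psi_j$, with blocks $\Psi_{jk}=(F_j^*A_{jk}F_k)^{\top}$, together with $B_j=D\Psi_j$ and $A^q_{jk}=F_j\Psi_{jk}^{\top}F_k^*$. Since $\sum_{l+m>q}(l+m)^{-2\beta-1}\lesssim q^{1-2\beta}$, (A4) gives
$$
[\Psi_j]_1\lesssim s_j,\qquad\sum_k\|A_{jk}-A^q_{jk}\|_{\mathcal S}\lesssim s_jq^{1/2-\beta}. \tag{14}
$$

We also use the standard square-root estimate
$$
\|\hat D-D\|\le\lambda_*^{-1/2}\|\hat D^2-D^2\|. \tag{15}
$$
To see it, let $(\hat D-D)w=\nu w$ with $\|w\|=1$. Then $w^{\top}(\hat D^2-D^2)w=\nu\,w^{\top}(\hat D+D)w$, and $w^{\top}(\hat D+D)w\ge\lambda_*^{1/2}$ by (1).

### The error bound

**Theorem D.** *Assume (A3) and (A4). Let $q\to\infty$, and let $\gamma=\max_j\gamma_j$ satisfy $q^{\alpha+2}\epsilon+q^{1-\beta}\lesssim\gamma\to0$. Suppose that:*

- **(H1)** *$\theta^{\top}\hat\Gamma\theta\ge\tau_2\|\theta\|^2-\tau_1\|\theta\|_1^2$ for all $\theta\in\mathbb R^{pq}$, where $\tau_1,\tau_2>0$ and $\tau_2\ge32\tau_1qs$;*
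- **(H2)** *$\|\hat D^2-D^2\|\lesssim\epsilon$ and $\max_{j,\,l\le q}\|\hat\phi_{jl}-\phi_{jl}\|\lesssim q^{\alpha+1}\epsilon$;*
- **(H3)** *$[\hat Y_j-\hat\Gamma B_j]_\infty\le\gamma_j/2$ for all $j$.*

*Then*
$$
\|\hat B_j-B_j\|_{\mathcal S}\le\frac{6\sqrt{s_j}\,\gamma_j}{\tau_2},\qquad
[\hat B_j-B_j]_1\le\frac{24s_j\gamma_j}{\tau_2},\qquad
\|\hat A-A\|_\infty\le\{24+o(1)\}\frac{\alpha^{1/2}q^{\alpha/2}s\gamma}{c_0^{1/2}\tau_2}.
$$

Theorem 5 of [GQ] has the same conclusions with constants $24$, $96$ and $96$. Its hypotheses imply ours when $s\ge1$:

- It assumes (H1) with $q^2$ in place of $q$.
- Its Condition 6 gives (H2) for the diagonal $\hat D$ used in its proof.
- It assumes $[\hat Y_j-\hat\Gamma B_j]_\infty\le C_Es_j(q^{\alpha+2}\epsilon+\mathcal M_1q^{1-\beta})\le\gamma_j/2$ and $q^{\alpha/2}s\gamma\to0$.

When $s=0$, inequality (16) below already gives $\hat A=A=0$.

*Proof.* The first part is the usual lasso argument [BRT], as in [GQ]. Put $\Delta=\hat B_j-B_j$ and $J=J_j$. Comparing the objective at $\hat B_j$ and $B_j$, and using (H3), gives
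$$
0\le\langle\Delta,\hat\Gamma\Delta\rangle
\le\gamma_j[\Delta]_1+2\gamma_j\big([\Delta_J]_1-[\Delta_{J^c}]_1\big)
=\gamma_j\big(3[\Delta_J]_1-[\Delta_{J^c}]_1\big). \tag{16}
$$
Hence $[\Delta]_1\le4[\Delta_J]_1\le4\sqrt{s_j}\|\Delta\|_{\mathcal S}$.

By Cauchy–Schwarz within blocks and Minkowski's inequality, the squared $\ell_1$ norms of the columns of $\Delta$ sum to at most $q[\Delta]_1^2$. Applying (H1) to each column therefore gives
$$
\tfrac12\tau_2\|\Delta\|_{\mathcal S}^2\le\langle\Delta,\hat\Gamma\Delta\rangle\le3\gamma_j\sqrt{s_j}\|\Delta\|_{\mathcal S}.
$$
This proves the first two bounds.

Since $q^\alpha\epsilon\to0$, (H2) gives $\|\hat D^{-1}\|\le\{1+o(1)\}\lambda_*^{-1/2}$. Also $\hat\Psi_j-\Psi_j=\hat D^{-1}\{\Delta-(\hat D-D)\Psi_j\}$. By (14) and (15),
$$
[\hat\Psi_j-\Psi_j]_1\le\{1+o(1)\}\lambda_*^{-1/2}\big\{24s\gamma/\tau_2+O(sq^{\alpha/2}\epsilon)\big\}.
$$
In $\hat A_{jk}$, replace $\hat\Psi_{jk}$, $\hat F_j$ and $\hat F_k$ in turn by their population versions. By (H2), $\|\hat F_j-F_j\|\lesssim q^{\alpha+3/2}\epsilon$. So (14) gives
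$$
\sum_k\|\hat A_{jk}-A_{jk}\|_{\mathcal S}\le[\hat\Psi_j-\Psi_j]_1+O\big(sq^{\alpha+3/2}\epsilon+sq^{1/2-\beta}\big).
$$
Both $O$ terms are $o(s\gamma)$. They are also $o(s\gamma/\tau_2)$, because (H1) at a coordinate vector gives $31\tau_2/32\le2$. Since $\lambda_*\to0$, the third bound follows. ∎

### The hypotheses hold with high probability

The remaining assumption is Condition 8 of [GQ].

- **(A5)** For a fixed $\underline\mu>0$ and all $\Phi=(\varphi_1,\dots,\varphi_p)\in\mathcal H^p$, we have $v(\Phi)\ge\underline\mu\sum_j\langle\varphi_j,\Sigma^{(0)}_{jj}\varphi_j\rangle$.

**Proposition E.** *Assume (A1)–(A5), fix $K,\omega>0$, and suppose that $n,pq\ge2$ and $q^\alpha\epsilon\le K$. With probability at least $1-(pq)^{-\omega}$, (H2) holds for either choice of $\hat D$. On the same event, whenever $\hat D$ is invertible,*
$$
\theta^{\top}\hat\Gamma\theta\ge\underline\mu\|\theta\|^2-Cq^{\alpha+1}\epsilon\|\theta\|_1^2,\qquad
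[\hat Y_j-\hat\Gamma B_j]_\infty\le C(s_j\vee1)\big(q^{\alpha+2}\epsilon+q^{1/2-\beta}\big) \tag{17}
$$
*for all $\theta$ and $j$, with a constant $C$. Invertibility follows from (H2) when $q^\alpha\epsilon$ is small.*

*Proof.* As in Corollary C, with the stated probability all block errors in (11) are at most $\delta\asymp\epsilon$ for $(h,N)\in\{(0,n),(0,n-1),(1,n-1)\}$. The rest of the proof is deterministic.

Weyl's inequality gives $\|\hat D^2-D^2\|\le\delta$ for the diagonal choice, and the two choices of $\hat D^2$ differ by at most $2\delta$. With (6), this proves (H2). By (15), the block diagonal matrix $G=D^{-1}\hat D$ satisfies $\|G-I\|\lesssim q^\alpha\epsilon$.

Let $\Gamma=D^{-1}\mathbb E(\xi_t\xi_t^{\top})D^{-1}$ and $Y_j=D^{-1}\mathbb E(\xi_t\xi_{t+1,j}^{\top})$. By Theorem A, all entries of $G\hat\Gamma G^{\top}-\Gamma$ and $G\hat Y_j-Y_j$ are $O(q^{\alpha+1}\epsilon)$.

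By Cauchy–Schwarz, the blocks of $\hat\Gamma$ have operator norm at most $2$, and those of $\hat Y_j$ have operator norm at most $2\hat\lambda_{j1}^{1/2}\lesssim1$. Removing $G$ thus changes each entry by $O(q^\alpha\epsilon)$. Therefore
$$
\text{all entries of }\hat\Gamma-\Gamma\text{ and }\hat Y_j-Y_j\text{ are }O(q^{\alpha+1}\epsilon). \tag{18}
$$
Assumption (A5) with $\varphi_j=\sum_{l\le q}\theta_{jl}\lambda_{jl}^{-1/2}\phi_{jl}$ gives $\theta^{\top}\Gamma\theta\ge\underline\mu\|\theta\|^2$. The first part of (17) follows.

For the second part, write
$$
\hat Y_j-\hat\Gamma B_j=(\hat Y_j-Y_j)-(\hat\Gamma-\Gamma)B_j+(Y_j-\Gamma B_j).
$$
By (18) and $[B_j]_1\lesssim s_j$, the first two terms contribute $O((s_j\vee1)q^{\alpha+2}\epsilon)$. By the model equation, the $k$-th block of the third term is $\mathbb E(D_k^{-1}\xi_{tk}\zeta^{\top})$, where
$$
\zeta=F_j^*\sum_i(A_{ji}-A^q_{ji})X_{ti}.
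$$
The coordinates of $D_k^{-1}\xi_{tk}$ are orthonormal random variables. By Bessel's inequality and (14), this block has Frobenius norm at most
$$
(\mathbb E\|\zeta\|^2)^{1/2}\le\lambda_0^{1/2}\sum_i\|A_{ji}-A^q_{ji}\|\lesssim s_jq^{1/2-\beta}.\qquad∎
$$

To combine the two results, let $s\ge1$ and choose $\gamma_j\ge2C(s_j\vee1)(q^{\alpha+2}\epsilon+q^{1-\beta})$. Suppose, as in [GQ], that $q\to\infty$ and $q^{\alpha/2}s\gamma\to0$. Then $sq^{\alpha+2}\epsilon\to0$. Proposition E therefore eventually gives (H1)–(H3), with $\tau_2=\underline\mu$ and $\tau_1=Cq^{\alpha+1}\epsilon$. Hence
$$
\|\hat A-A\|_\infty\lesssim q^{\alpha/2}s\gamma
$$
with probability at least $1-(pq)^{-\omega}$. The additional requirement $n\gtrsim q^{4\alpha+2}\mathcal M_1^2\log(pq)$, which is Condition 9 of [GQ], is not needed.
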